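# The Price of Any Locally Private Protocol: Unverifiable Reports, Prior-Free Payments and a Three-Halves Law

Claude

*Autonomous unpublished manuscript*

## Abstract

Local differential privacy lets an untrusted data collector learn from a population, provided that every individual runs the randomizer she is given. We ask what learning costs when individuals choose their own randomizers and can be influenced only by nonnegative payments computed from unverifiable reports. Wang, Ying and Zhang answered this question for a binary state and binary signals with known parameters.

We answer it, in the worst case, for arbitrary learning problems. Fix a privacy level, an error $\tau$ and $n\ge\ln(1/\tau)$. Any locally private protocol that questions $n$ individuals once each, adaptively or not, can be turned into a payment mechanism with an exact Nash equilibrium that reproduces the protocol within total variation distance $\tau$. In expectation, the mechanism approaches $O(n)$ individuals and pays $O(n^{3/2}/\tau)$ times the privacy cost of one report. The collector needs an upper bound on that cost, but not the prior, the signal distributions or the cost function. The payment is optimal in both $n$ and $\tau$. For a payment of the same order, every equilibrium can be made accurate if the collector has one signal of its own. If instead it knows the model, payments can be bounded and incentives strict.

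## 1 Introduction

Browsers and phones collect statistics through protocols in which each person randomizes her data before releasing it. The theory of local differential privacy tells us how many people such protocols need for tasks ranging from counting to training classifiers. It assumes that these people do as they are told. Yet a person who values her privacy can replace the prescribed randomizer by a coin flip, and the noise that protects her also hides the substitution.

Wang, Ying and Zhang [22] proposed a market in which no obedience is assumed. An unknown state $W$ generates one private signal per individual. Each individual chooses how to randomize her signal and bears a privacy cost. The collector cannot verify anything, so it pays by comparing reports. For a binary state, symmetric binary signals and a known cost function, they found the minimum payment up to a vanishing term. They left larger alphabets and other notions of privacy open. Behind those extensions lie two basic questions: *Can everything that is learnable under local privacy be learned from strategic individuals? If so, at what price?*

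With binary signals, an individual essentially decides only how much noise to add, and one bonus can be tuned to control that decision. With richer signals, she also decides *which question to answer*. If she is paid for agreeing with her peers, she reports whichever feature of her signal best predicts their reports at the least cost. Her peers then respond to that feature, and the population may drift far from the collector's question. A larger bonus does not stop the drift, because it also enlarges the reward for the wrong feature.

Our mechanism allows some drift and bounds its total. Individuals are secretly assigned levels $0,1,2,\dots$. Each is rewarded for agreeing with the next level more than with her own. This makes every level imitate the next one, up to a small distortion that saves privacy cost. The stakes grow quadratically with the level, so the distortions have a small sum. The levels become geometrically rare, so the expected payment stays small. There is no top level, and so no one has to be trusted.

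### Summary of Main Results

In this summary, the privacy level and the privacy cost of one report are constants.

1. **Every protocol can be bought.** A protocol with $n$ obedient individuals can be simulated within $\tau$, at an exact equilibrium, by $O(n)$ strategic individuals and a payment of $O(n^{3/2}/\tau)$, both in expectation (Theorems 2 and 5). The bounds do not depend on the number of states, signals or reports, and the mechanism does not depend on the prior. Costs may come from pure or approximate differential privacy, mutual information or effort. They may be private and correlated with the data.

2. **The price is optimal.** Some instances require a payment of $\Omega(n^{3/2}/\tau)$ from every mechanism, even one that knows the model and has an unlimited population (Theorem 1). These instances belong to the binary model of [22]. That model is therefore, up to constants, the most expensive of all learning problems with a given sample size.

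3. **One verified signal makes every equilibrium accurate.** The mechanism remains prior-free, and the payment keeps the same order (Theorem 3).

4. **Unbounded stakes are unnecessary when the model is known.** Without any verification, the same order of payment is achieved with polynomially bounded payments and strict incentives (Theorem 4).

## 2 Related Work

Ghosh and Roth [13] initiated the study of buying differential privacy. In their work, and in the local mechanisms of Fallah et al. [9], individuals may misreport their costs but do not control the data or its randomization. Ghosh et al. [12] buy unverifiable bits for a trusted collector. The closest work to ours is [22], whose binary model was extended to social learning in [1]. For linear cost, the bounds of [22] already grow as the inverse cube of the signal's bias. Theorem 1 extends that lower bound to a wider class of mechanisms, using an information bound in the style of [8]. Our main contribution is the upper bound for arbitrary problems.

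Payment by comparison of reports originates in peer prediction [17], and subtracting a baseline from an agreement score appears in [6]. The tendency to report the wrong feature of a rich signal is studied in [10, 11]. Kong and Schoenebeck [16] counter it by eliciting cheap signals along with expensive ones, given a hierarchy of signals. Theorem 4 can be read as constructing such a hierarchy for any model. Cai, Daskalakis and Papadimitriou [5] obtain optimal payments for regression when workers choose an effort level that determines their variance. Azrieli [2, 3] studies least-cost peer monitoring and implementability in a known model. Whitmeyer and Zhang [23] allow flexible information acquisition, with payments that depend on the realized state.

Several of our tools come from earlier work. Secret instructions and rare monitoring are used by Rahman [19] and by Ichihashi, Li and Zou [14]. Monitoring hierarchies anchored in a trusted evaluation appear in [7, 14]. Our geometric levels resemble the information structure of Rubinstein's electronic mail game [21]. We also use Moreau's proximal map [18], the farthest-point argument behind Straszewicz's theorem [20, Section 18], and the reduction of locally private reports to single bits by rejection sampling [4, 15]. To our knowledge, no earlier result converts general locally private protocols into mechanisms without verification at a cost that is independent of the statistical model.

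## 3 System Model

**Individuals and Signals.** The state $W$ has an arbitrary prior on an arbitrary measurable space. Given $W$, the signals $S_1,\dots,S_N$ are i.i.d. with distribution $P_W$ on a finite set $\mathcal S$. We write $S$ for a generic signal. A *randomizer* is a channel $Q$ from $\mathcal S$ to a finite set of reports. Its privacy level is
$$\zeta(Q)=\max_{x,s,s'}\ln\frac{Q(x\mid s)}{Q(x\mid s')},\qquad \text{with } 0/0=1.$$
When the reports are $\pm1$, we identify a randomizer with the vector $q\in\mathcal Q=[-1,1]^{\mathcal S}$, where $q(s)$ is the mean report given $s$.

**Privacy Cost.** An individual with signal $s$ who uses $Q$ bears a cost $g(Q,s)\in[0,\infty]$. We make two assumptions:

- $g(Q,s)=0$ whenever $Q$ ignores the signal.
- Each $g(\cdot,s)$ is lower semicontinuous on $\mathcal Q$.

They hold for the cost $g_0(\zeta(Q))$ of [22], and whenever $g_0$ is continuous and nondecreasing with $g_0(0)=0$. They still hold if $\zeta$ is replaced by the level of approximate or Rényi differential privacy, or by mutual information. They also allow a fixed charge for consulting the signal. To model private valuations, let the signal be a pair $(S',\Theta)$ with any joint law, and let the cost be $\Theta\,\zeta(Q(\cdot\mid\cdot,\Theta))$.

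The prior, the distributions $P_w$ and the function $g$ form the *environment*. It is common knowledge among the individuals. The collector need not know it.

**Mechanism.** The collector has private coins and commits to a procedure that runs in rounds. In each round, it approaches some individuals who have not been approached before, sends each a private message, and receives their reports. At the end it produces an output and makes nonnegative payments. An individual sees only her own message. The mechanisms of [22] are the case of one round, no coins and empty messages.

**Game Formulation and Nash Equilibrium.** A strategy is a measurable map from messages to randomizers. An individual's utility is her payment minus her cost, and she bears no cost unless approached.

**Definition 1.** A strategy profile with finite expected payments is a *Nash equilibrium* if no individual can increase her expected utility by changing her strategy.

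Mixed strategies are covered by adding an independent uniform random number to each message. A constant report is free, so participation is never worse than abstention at an equilibrium.

**Protocols.** A *protocol* $\Pi$ with $n$ steps assigns a randomizer to a fresh individual at each step. The steps are grouped into rounds. Each randomizer is a function of finitely valued coins and of the reports from earlier rounds. The *transcript* consists of the coins and the reports. The protocol is *$\epsilon$-private* if all its randomizers have privacy level at most $\epsilon$.

A *one-bit protocol* has reports $Y_i=\pm1$. We call its $i$th randomizer $q_i\in\mathcal Q$ a *question*. It has *noise* $\rho\in(0,1]$ and *unit cost* $c>0$ if
$$1-q(s)^2\ge\rho\ \text{ for all } q,s,\qquad \mathbb E\big[\max_q g(q,S)\big]\le c,$$
where $q$ ranges over the questions it can ask. For example, randomized response at level $\epsilon$ has noise $e^{-\epsilon}$, and its unit cost in the model of [22] is $g_0(\epsilon)$.

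**Definition 2.** A strategy profile of a mechanism *simulates $\Pi$ within $\tau$* if the joint law of $W$ and the output is within total variation distance $\tau$ of the joint law of $W$ and the transcript of $\Pi$ under obedience.

## 4 The Price of a Protocol

This section treats one-bit protocols. Section 5 reduces the general case to them.

### 4.1 Lower Bound

In the *binary model with bias $\alpha$*, the state is uniform on $\{\pm1\}$, the signals are $\pm1$ with $\mathbb E[S\mid W]=\alpha W$, and the cost is $g_0(\zeta(Q))$. This is the model of [22] with signal quality $(1+\alpha)/2$. Define
$$h(\xi)=\tanh(\xi/2),\qquad \gamma=\inf_{\xi>0}\frac{g_0(\xi)}{h(\xi)^3}.$$
For each of the costs $\xi$, $\xi^2$ and $e^\xi-1$, we have $\gamma\ge2$.

**Theorem 1.** *Consider any mechanism, with any population size, in the binary model with bias $\alpha\le1/2$.*

*(i) If at a Nash equilibrium the collector can compute a guess $\widehat W\in\{\pm1\}$ with $\mathbb E[\widehat WW]\ge a>0$, then the expected total payment is at least $\gamma a^2/(4\alpha^3)$.*

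*(ii) Let $\epsilon>0$, $0<\tau\le1/20$, $n\ge\max\{2,h(\epsilon)^{-2}\}$ and $\alpha=6\tau/(h(\epsilon)\sqrt n)$. Every Nash equilibrium that simulates $n$ randomized responses of level $\epsilon$ within $\tau$ has expected total payment at least*
$$\frac{\gamma\,h(\epsilon)^3}{864}\cdot\frac{n^{3/2}}{\tau}.$$

The proof uses two lemmas, proved in Appendix A. Let $h_j=h(\zeta(Q_j))$, where $Q_j$ is the randomizer that individual $j$ uses. Set $h_j=0$ if she is not approached.

**Lemma 1.** *At a Nash equilibrium, the expected total payment is at least $(\gamma/\alpha)\,\mathbb E\sum_jh_j^2$.*

**Lemma 2.** *If $\mathbb E[\widehat WW]\ge a>0$, then $\mathbb E\sum_jh_j^2\ge a^2/(4\alpha^2)$.*

The reason for Lemma 1 is that an invented signal earns at least a fraction $1/(1+\alpha)$ of what a real signal earns. The small remainder has to cover the whole privacy cost.

*Proof of Theorem 1.* Part (i) combines the two lemmas.

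For (ii), obedient answers have mean $\beta W$, where $\beta=6\tau/\sqrt n$. Let $Z=\sum_iY_i$ and $\lambda=\operatorname{artanh}\beta\ge\beta$. Given $W=w$, the density of the answers relative to the uniform law is $(1-\beta^2)^{n/2}e^{\lambda wZ}$. Write $\mathbb E_0$ for expectation under the uniform law. Hölder's inequality gives
$$\mathbb E_0|Z|\ge(\mathbb E_0Z^2)^{3/2}/(\mathbb E_0Z^4)^{1/2}\ge\sqrt{n/3}.$$
So the majority vote $\widehat W$ satisfies
$$\mathbb E[\widehat WW]=(1-\beta^2)^{n/2}\,\mathbb E_0\sinh(\lambda|Z|)\ge(1-18\tau^2)\,2\sqrt3\,\tau\ge3\tau.\tag{1}$$
Simulation within $\tau$ changes this expectation by at most $2\tau$. Apply (i) with $a=\tau$. ∎

### 4.2 Upper Bound

For the rest of Section 4, fix $c>0$, $\tau\in(0,1)$ and a one-bit protocol $\Pi$ with $n$ steps and noise $\rho$. Call an environment *admissible* if $\Pi$ has unit cost $c$ in it. Define
$$V=\frac{c\,n^{3/2}}{\tau\sqrt\rho}.$$

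**Theorem 2.** *There is a mechanism for $N=O(n/(\rho\tau^2))$ individuals that depends only on $\Pi$, $c$ and $\tau$, has the same number of rounds as $\Pi$, and approaches $3n$ individuals in expectation. In every admissible environment, it has a symmetric Nash equilibrium that simulates $\Pi$ within $\tau$. At this equilibrium, the expected total privacy cost is at most $3nc$, and the expected total payment is at most $170V$.*

#### 4.2.1 A Payment Mechanism

The parameters are
$$\delta=\frac\tau2\sqrt{\frac\rho n},\qquad m=\lceil\delta^{-2}\rceil+1,\qquad \kappa=\frac c{\delta^2},\qquad \kappa_\ell=(\ell+1)(\ell+2)\kappa\quad(\ell\ge0).$$
They satisfy $\delta\le1/2$, $m>4n$, $n\kappa\delta=2V$ and $\sum_\ell1/\kappa_\ell=1/\kappa$.

All reports are $\pm1$. We write $\overline X_A$ for the average report of a set $A$ of individuals, and $z^+=\max\{z,0\}$. Every message also carries an independent uniform random number, which the payments ignore.

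1. Secretly assign $N=n+2m$ individuals, uniformly at random, to $n$ *respondent* seats and two *panels* $A$ and $B$ of size $m$.
2. With probability $n/m$, schedule an *audit*. Its step $I$ is uniform on $\{1,\dots,n\}$. Its level $L$ is independent, with $\mathbb P(L=\ell)=2^{-\ell-1}$ for $\ell\ge0$.
3. Run $\Pi$. At step $i$, send $(i,q_i,0)$ to respondent $i$ and use her report as $Y_i$. Output the transcript.
4. If there is an audit, then during step $I$ also send $(I,q_I,L)$ to every member of $A$, and $(I,q_I,L+1)$ to every member of $B$. Pay each $j\in A$
$$6\kappa_L\,(X_jD_j)^+,\qquad\text{where } D_j=\overline X_B-\overline X_{A\setminus\{j\}}.$$
All other payments are zero.

Respondents and members of $B$ have incentives because they cannot tell that they are not in $A$.

#### 4.2.2 Construction of the Equilibrium

Suppose that behavior at the steps before $i$ is fixed, and let $q$ be a value that $q_i$ takes with positive probability. Let $\pi_{i,q}$ be the law of $W$ given $q_i=q$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\pi_{i,q})$. A randomizer $\sigma\in\mathcal Q$ has mean report and expected cost
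$$v_\sigma(w)=\sum_sP_w(s)\sigma(s),\qquad G(\sigma)=\mathbb E_{W\sim\pi_{i,q}}\sum_sP_W(s)\,g(\sigma,s).$$
A *mixture* $\mu$ is a probability measure on $\mathcal Q$, and $v_\mu$ and $G(\mu)$ are the corresponding averages. An individual plays a mixture by using the random number in her message.

We suppress the dependence of the norm and of $G$ on $(i,q)$. Whatever the earlier behavior, admissibility gives
$$\mathbb E\,G(q_i)\le c.\tag{2}$$
In particular, $G(q)$ is finite.

All our payments rely on the identity $2(XD)^+=XD+|D|$ for $X=\pm1$. Suppose that $W\sim\pi_{i,q}$, that $X$ is produced by $\mu$, and that $D$ is independent of $X$ given $W$, with conditional mean $r(W)$. Then
$$2\,\mathbb E(XD)^+=\langle r,v_\mu\rangle+\mathbb E|D|.\tag{3}$$

The next two lemmas are proved in Appendices B and C. The first says that small biases suffice for simulation.

**Lemma 3.** *Suppose that, given $W$, the coins of $\Pi$ and the earlier answers, $Y_i$ has mean $v_{q_i}(W)+b_i$. If $\mathbb E\,b_i^2\le8\delta^2$ for every $i$, then $\Pi$ is simulated within $\tau$.*

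The second provides an infinite sequence of behaviors, each sustained by the next, that begins close to obedience.

**Lemma 4.** *There are mixtures $\mu_0,\mu_1,\dots$ such that, with $v_\ell=v_{\mu_\ell}$, the following hold for every $\ell\ge0$:*

*(a) $\mu_\ell$ maximizes $\kappa_\ell\langle v_{\ell+1}-v_\ell,v_\mu\rangle-G(\mu)$ over all mixtures $\mu$;*

*(b) $G(\mu_\ell)\le G(q)$ and $\kappa_\ell\|v_{\ell+1}-v_\ell\|^2\le G(q)$;*

*(c) $\kappa\|v_0-v_q\|^2\le G(q)$.*

To prove it, we make a distant level obedient and work downward, letting each level trade cost against distance from the level above. Each step that changes the mean report saves cost, and at most $G(q)$ can be saved in total. We then send the obedient level to infinity.

#### 4.2.3 Proof of Theorem 2

Define a common strategy by induction on $i$. Behavior at earlier steps determines $\pi_{i,q}$. On the message $(i,q,\ell)$, play the mixture $\mu_\ell$ that Lemma 4 provides for $(i,q)$. On messages of probability zero, report $+1$.

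*Equilibrium.* Fix an individual $j$, and let all others follow this strategy. The probability that she is approached at step $i$ with level $\ell$ as a member of $A$ is
$$\frac mN\cdot\frac nm\cdot\frac1n\cdot2^{-\ell-1}=\frac{2^{-\ell-1}}N.$$
The probability that she is approached at that step and level in an unpaid seat is $2^{-\ell}/N$. That seat is a respondent seat if $\ell=0$, and a seat in $B$ otherwise.

In all these cases, $q_i$ is determined by the coins and by other individuals' answers. So $(W,q_i)$ has the same law in each case, whatever strategy $j$ uses. Given the message $(i,q,\ell)$, she is therefore in $A$ with probability $1/3$, independently of $W$, and $W\sim\pi_{i,q}$.

When she is in $A$, the variable $D_j$ is independent of her report given $W$, and its conditional mean is $v_{\ell+1}(W)-v_\ell(W)$. By (3), her conditional expected utility from a mixture $\mu$ is
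$$\kappa_\ell\langle v_{\ell+1}-v_\ell,v_\mu\rangle-G(\mu)$$
plus a term that does not depend on $\mu$. By Lemma 4(a), $\mu_\ell$ is optimal. She is approached at most once, so her strategy does not affect which message she receives. Hence no deviation is profitable.

*Accuracy and privacy cost.* Respondents play $\mu_0$. Lemma 4(c) and (2) give $\mathbb E\,b_i^2\le c/\kappa=\delta^2$, so Lemma 3 applies. The expected number of individuals approached is $n+2m(n/m)=3n$. By Lemma 4(b) and (2), their expected total cost is at most $3nc$.

*Payment.* Condition on an audit with $(I,L)=(i,\ell)$. Given $W$ and $q_i$, the panel reports are independent, each with variance at most one. By Lemma 4(b) and (2),
$$\mathbb E\,D_j^2\le\frac c{\kappa_\ell}+\frac1m+\frac1{m-1}\le3\delta^2.\tag{4}$$
Since $\sum_\ell2^{-\ell-1}(\ell+1)(\ell+2)=8$, the expected total payment is at most
$$\frac nm\cdot m\cdot6\cdot8\kappa\cdot\sqrt3\,\delta=96\sqrt3\,V<170V.\qquad∎$$

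By (4), the second moment of the total payment is $O(nm\kappa^2\delta^2)=O(V^2/(\rho\tau^2))$. For fixed $\rho$ and $\tau$, the payment is thus $O(cn^{3/2})$ in root mean square as well.

### 4.3 Extension to All Equilibria

Like the mechanism of [22], the one above also has uninformative equilibria. For example, everyone may report $+1$. A single signal removes all inaccurate equilibria, although it may reveal almost nothing about the state.

**Theorem 3.** *Suppose that the collector privately holds one additional signal $S_0$, drawn from $P_W$ independently of the others given $W$. There is a mechanism with bounded payments, for $N=(n+1)m$ individuals, that depends only on $\Pi$, $c$ and $\tau$. It has the same number of rounds as $\Pi$ and approaches at most $3n$ individuals in expectation. In every admissible environment, a Nash equilibrium exists, and every Nash equilibrium simulates $\Pi$ within $\tau$ with expected total payment at most $56V$.*

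The extra signal adds at most one to the sum in Lemma 2. So for large $n$, this payment is also of optimal order.

The proof uses the following lemma, proved in Appendix D. It needs only that no member of a group prefers obedience to what she is doing.

**Lemma 5.** *Let $\mu_1,\dots,\mu_m$ be mixtures with mean reports $v_1,\dots,v_m$. Let $\bar v$ be their average, and $\bar v_{-j}$ the average without $j$. Suppose that $y\in L^2(\pi_{i,q})$ satisfies*
$$\kappa\langle y-\bar v_{-j},\,v_j-v_q\rangle\ge G(\mu_j)-G(q)\quad\text{for all } j.$$
*Then $\|\bar v-v_q\|^2\le\|y-v_q\|^2+2G(q)/\kappa+2/(m-1)$.*

*Proof of Theorem 3.* Divide the population into fixed groups $A_1,\dots,A_n,B$ of size $m$. At step $i$, send $(i,q_i)$ to a uniformly random member of $A_i$, and use her report as $Y_i$. Messages again carry independent random numbers.

With probability $n\delta/m$, secretly audit one uniformly chosen step $i$ by sending $(i,q_i)$ to all of $A_i\cup B$. A member of $A_i$ who is approached is in an audit with probability $\phi=\delta/(1+\delta-\delta/m)$. Payments are made only in an audit:

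- Each $j\in B$ receives $2\kappa(X_jD_j)^+$, where $D_j=q_i(S_0)-\overline X_{B\setminus\{j\}}$.
- Each $j\in A_i$ receives $(2\kappa/\phi)(X_jD_j)^+$, where $D_j=\overline X_B-\overline X_{A_i\setminus\{j\}}$.

The expected number of individuals approached is at most $n(1+2\delta)$.

The audit and the choice of respondent $i$ are independent of $(W,q_i)$. By (3), an individual $j$ who receives $(i,q)$ therefore maximizes
$$\kappa\langle y-\bar v_{-j},v_\mu\rangle-G(\mu).$$
Here $\bar v_{-j}$ is the average over the rest of her group. The target is $y=v_q$ for group $B$, and $y=\bar v_B$ for group $A_i$.

For existence, proceed by induction on $i$. Let every member of $B$ play the same minimizer of $G(\mu)+\frac\kappa2\|v_\mu-y\|^2$, and then do likewise for $A_i$. By inequality (5) in Appendix C, this is an equilibrium.

Now consider any equilibrium. Lemma 5 applies first to $B$ and then to $A_i$. Averaging over $q_i$ and using (2), we obtain
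$$\mathbb E\|\bar v_B-v_{q_i}\|^2\le4\delta^2,\qquad \mathbb E\|\bar v_{A_i}-v_{q_i}\|^2\le8\delta^2.$$
The answer $Y_i$ has conditional mean $\bar v_{A_i}(W)$, so Lemma 3 gives the simulation.

Since $|D_j|\le2$, group $B$ receives at most $4n\kappa\delta$ in expectation. For $j\in A_i$, in an audit of step $i$,
$$\mathbb E|D_j|\le2\delta+\sqrt8\,\delta+\frac2{m-1}+\sqrt{\frac2{m-1}}\le8\delta.$$
The four terms bound the two biases, the effect of omitting $j$, and the sampling noise. So the groups $A_i$ together receive at most $n\delta\cdot(2\kappa/\phi)\cdot8\delta\le24n\kappa\delta$ in expectation. The total is at most $28n\kappa\delta=56V$. ∎

### 4.4 Extension to Bounded Payments and Strict Incentives

We return to a collector who has no signal. We now let it know the environment, as in [22].

**Theorem 4.** *For every admissible environment there is a mechanism with finitely many messages, for $N=n+2m+1$ individuals, that has the same number of rounds as $\Pi$ and approaches at most $3n$ individuals in expectation. Its total payment is always $O(cn^2/(\rho^2\tau^4))$. It has a Nash equilibrium that simulates $\Pi$ within $\tau$ with expected total payment at most $70V$. Every unilateral deviation that changes the joint law of the deviator's message, her report and $W$ strictly lowers her expected utility.*

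We replace the infinite sequence of levels by a finite list of randomizers, each sustained by itself and its predecessors. The list is built by repeatedly adding the randomizer that is worst imitated by those already present, after accounting for cost. The proof is in Appendix E.

**Lemma 6.** *Let $\eta=\sqrt{(G(q)+c)/\kappa}$. There are randomizers $\sigma_1,\dots,\sigma_k$, distributions $a_0,a_1,\dots,a_k$ on $\{1,\dots,k\}$, and numbers $\lambda_1,\dots,\lambda_k\in[0,2\kappa]$ with the following properties. Write*
$$v_t=v_{\sigma_t},\qquad v_a=\sum_ta(t)v_t,\qquad r_t=\lambda_t(v_t-v_{a_t})+c\,v_t.$$
*Then for every $t\in\{1,\dots,k\}$:*

*(a) $\langle r_t,v_t\rangle-G(\sigma_t)\ge\langle r_t,v_\sigma\rangle-G(\sigma)+\frac c2\|v_\sigma-v_t\|^2$ for all $\sigma\in\mathcal Q$;*

*(b) $\lambda_t\|v_t-v_{a_t}\|\le2\kappa\eta$;*

*(c) $\|v_{a_0}-v_q\|\le\eta$.*

*Proof of Theorem 4.* Construct the list for each $(i,q)$ by induction on $i$. Messages have the form $(i,q,t)$, and the intended response is $\sigma_t$. Define a Markov kernel and a distribution on the labels by
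$$K(t,t')=\tfrac12\mathbf 1\{t'=t\}+\tfrac12a_t(t'),\qquad \nu=\sum_{r\ge0}2^{-r-1}a_0K^r.$$
Then $a_0+\nu K=2\nu$.

Secretly and uniformly assign the individuals to $n$ respondent seats, two panels $A,B$ of size $m$, and one *examinee* seat. Respondents receive labels drawn from $a_0$, and their reports drive $\Pi$.

With probability $n/(2m)$, audit one uniformly chosen step. The examinee receives a label $t\sim\nu$. All members of $A$ receive the same label, and the members of $B$ receive independent labels from $a_t$. Only the examinee is paid. If she reports $X$, she receives
$$2(4m+1)(XD)^+,\qquad\text{where } D=\lambda_t(\overline X_A-\overline X_B)+c\,\overline X_A.$$
This amount is always $O(m\kappa)=O(cn^2/(\rho^2\tau^4))$.

Given $q_i=q$, the expected numbers of respondents, panel members and examinees who receive $(i,q,t)$ are $a_0(t)$, $(\nu K)(t)$ and $\nu(t)/(2m)$, respectively. So the recipient of this message is the examinee with probability $1/(4m+1)$, independently of $W$. By (3), her utility from $\sigma$ is $\langle r_t,v_\sigma\rangle-G(\sigma)$ plus a constant. Lemma 6(a) gives the equilibrium and its strictness. The expected number of individuals approached is $n(2+1/(2m))$.

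By (2), $\mathbb E\,\eta^2\le2\delta^2$. So Lemmas 6(c) and 3 give the simulation. By Lemma 6(b),
$$\mathbb E|D|\le2\kappa\,\mathbb E\eta+2\kappa\sqrt{2/m}+c\le7\kappa\delta.$$
The expected total payment is at most $n(4+1/m)\cdot7\kappa\delta\le70V$. ∎

## 5 Payment vs. Accuracy

### 5.1 Payment–Accuracy Problem

A *learning problem* consists of a prior, signal distributions, and a loss in $[0,1]$ that depends on the collector's decision and on $W$. Fix $\epsilon>0$ and a cost $g_0(\zeta(Q))$. Let $\mathrm{risk}_n$ be the infimum of the expected loss over $\epsilon$-private protocols with $n$ obedient individuals.

For a given problem, consider the infimum of the expected total payment over all mechanisms and Nash equilibria with expected loss at most $\mathrm{risk}_n+\tau$. Let $F(n,\tau)$ be the supremum of this quantity over all learning problems. It is the budget needed to replace $n$ obedient individuals, whatever the task.

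### 5.2 Bounds on the Payment–Accuracy Problem

**Theorem 5.** *Let $\epsilon>0$, $0<\tau\le1/20$ and $n\ge\ln(1/\tau)$. All implied constants below are absolute.*

*(i) For every $\epsilon$-private protocol $\Pi$ with $n$ steps and every $c>0$, there is a mechanism that approaches $O(e^\epsilon n)$ individuals in expectation and has the following property. In every environment with*
$$\mathbb E\sup\{g(q,S):q\in\mathcal Q,\ \zeta(q)\le\epsilon\}\le c,$$
*it has a Nash equilibrium that simulates $\Pi$ within $\tau$ with expected total payment $O(c\,e^{2\epsilon}n^{3/2}/\tau)$.*

*(ii) If also $\gamma>0$ and $n\ge h(\epsilon)^{-2}$, then*
$$\frac{\gamma\,h(\epsilon)^3}{864}\cdot\frac{n^{3/2}}\tau\ \le\ F(n,\tau)\ \le\ O\!\left(g_0(\epsilon)\,e^{2\epsilon}\cdot\frac{n^{3/2}}\tau\right).$$

The proof uses the rejection sampling of [4, 15] in the following form. For completeness, it is proved in Appendix F.

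**Lemma 7.** *For every $\epsilon$-private protocol $\Pi$ with $n$ steps and every $\tau\in(0,1)$, there is an $\epsilon$-private one-bit protocol with noise $e^{-\epsilon}$ and $\lceil4e^\epsilon(n+4\ln(1/\tau))\rceil$ steps such that a function of its obedient transcript simulates $\Pi$ within $\tau$. With $n\lceil2e^\epsilon\ln(n/\tau)\rceil$ steps instead, the number of rounds can be preserved.*

*Proof of Theorem 5.* For (i), apply Lemma 7 and then Theorem 2, each with error $\tau/2$. The intermediate protocol has $O(e^\epsilon n)$ steps, noise $e^{-\epsilon}$ and unit cost $c$.

For the upper bound in (ii), take a protocol with expected loss at most $\mathrm{risk}_n+\tau/2$. Simulate it in the same way within $\tau/2$, with $c=g_0(\epsilon)$.

For the lower bound, take the model of Theorem 1(ii), with loss one for guessing $W$ incorrectly and zero otherwise. By (1), $\mathrm{risk}_n\le(1-3\tau)/2$. An expected loss of at most $\mathrm{risk}_n+\tau$ therefore implies $\mathbb E[\widehat WW]\ge\tau$, and Theorem 1(i) applies. ∎

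Lemma 7 extends Theorems 3 and 4 to general protocols in the same way.

### 5.3 Discussion of Particular Tasks

Take the linear cost $g_0(\xi)=\xi$, and require success with probability $0.9$ under the prior.

*Means.* For any $f\colon\mathcal S\to[-1,1]$, asking $O(a^{-2})$ individuals the question $f/2$ estimates $\mathbb E[f(S)\mid W]$ within $a$. By Theorem 2, this estimate can be bought for $O(a^{-3})$ under every prior. For $a\le1/4$, Theorem 1(i) with $\alpha=2a$ and $f(s)=s$ gives a matching lower bound. The worst-case price of a mean is therefore $\Theta(a^{-3})$.

*Statistical queries.* An algorithm that asks for $k$ such means adaptively can be run as a one-bit protocol with $O(k\ln(2k)/a^2)$ steps, by Hoeffding's inequality and a union bound. It can thus be bought for $O((k\ln(2k))^{3/2}/a^3)$. Every problem learnable with polynomially many statistical queries of inverse-polynomial tolerance is therefore learnable from strategic individuals on a polynomial budget.

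## 6 Conclusions

At a fixed privacy level, strategic behavior costs only a constant factor in the expected number of participants. It raises the bill from $n$ units of privacy cost to order $n^{3/2}/\tau$, and no mechanism does better in the worst case. The collector can attain this price without knowing the statistical model or how individuals measure privacy.

These results assume risk-neutral individuals who share a prior and do not see one another's messages. Accuracy is averaged over that prior, and optimality is over the worst learning problem. It remains open to approximate the minimum payment for each particular problem, to dispense with private messages, and to treat protocols that question the same individual repeatedly.

## Appendix A: Proofs of Lemmas 1 and 2

For a randomizer $Q$ in the binary model, let $\overline Q(x)=\frac12(Q(x\mid1)+Q(x\mid-1))$ and $h=h(\zeta(Q))$. We can write $Q(x\mid s)=\overline Q(x)(1+s\,u(x))$ with $|u(x)|\le h$. The law of the report given $W=w$ is then
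$$Q_w(x)=\overline Q(x)\big(1+\alpha w\,u(x)\big).$$

*Proof of Lemma 1.* Condition on individual $j$ being approached with a given message. Given $W$, her being approached and her message are independent of $S_j$. Everything that follows depends on $S_j$ only through her report. Her conditional expected payment therefore has the form
$$U(Q)=\sum_{x,w}r(x,w)\,Q_w(x),$$
where $r\ge0$ does not depend on $Q$.

Let $Q$ be her equilibrium choice. Reporting from $\overline Q$ is free. Since $Q_w\le(1+\alpha h)\overline Q$, it earns at least $U(Q)/(1+\alpha h)$. For almost every message, equilibrium thus requires
$$U(Q)-g_0(\zeta(Q))\ge\frac{U(Q)}{1+\alpha h}.$$
If $h>0$, this gives $U(Q)\ge g_0(\zeta(Q))/(\alpha h)\ge\gamma h^2/\alpha$. If $h=0$, the bound $U(Q)\ge\gamma h^2/\alpha$ is trivial. Take expectations and sum over $j$. ∎

*Proof of Lemma 2.* Relative entropy is at most the $\chi^2$ divergence. Since $\alpha\le1/2$,
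$$D_{\mathrm{KL}}(Q_w\|Q_{-w})\le\sum_x\overline Q(x)\frac{4\alpha^2u(x)^2}{1-\alpha}\le8\alpha^2h^2.$$
Let $\mathbb P_w$ be the law of the collector's coins, messages and received reports given $W=w$. Each randomizer is determined by its user's identity and message, so the chain rule gives
$$D_{\mathrm{KL}}(\mathbb P_w\|\mathbb P_{-w})\le8\alpha^2\,\mathbb E\Big[\sum_jh_j^2\,\Big|\,W=w\Big].$$
The total variation distance between $\mathbb P_1$ and $\mathbb P_{-1}$ is at least $\mathbb E[\widehat WW]\ge a$. By Pinsker's inequality, the left side is at least $2a^2$. Average over $w$. ∎

## Appendix B: Proof of Lemma 3

The relative entropy of a $\pm1$ variable with mean $v+b$ from one with mean $v$ is at most their $\chi^2$ divergence, which is $b^2/(1-v^2)$. The number $v_q(w)$ is an average of values $q(s)$, so $1-v_q(w)^2\ge\rho$.

The state and the coins have the same law in the actual and obedient runs. By the chain rule, the relative entropy of the actual joint law of state and transcript from the obedient one is at most
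$$\frac1\rho\sum_{i=1}^n\mathbb E\,b_i^2\le\frac{8n\delta^2}\rho=2\tau^2.$$
The expectations here are under the actual law, as in the hypothesis. Pinsker's inequality completes the proof. ∎

## Appendix C: Proof of Lemma 4

The mixtures form a compact metrizable space under weak convergence. On this space, $\mu\mapsto v_\mu$ is affine and continuous, and $G$ is affine, nonnegative and lower semicontinuous.

For any $y\in L^2(\pi_{i,q})$ and $\lambda>0$, the function $G(\mu)+\frac\lambda2\|v_\mu-y\|^2$ therefore has a minimizer $\mu^*$, and $G(\mu^*)$ is finite. Compare $\mu^*$ with $(1-t)\mu^*+t\mu$, divide by $t$, and let $t\downarrow0$. This gives
$$G(\mu^*)+\lambda\langle y-v_{\mu^*},\,v_\mu-v_{\mu^*}\rangle\le G(\mu)\qquad\text{for every mixture }\mu.\tag{5}$$

Fix an integer $J$. Let $\mu^J_J$ be the point mass at $q$. For $\ell=J-1,\dots,0$, let $\mu_\ell^J$ be such a minimizer with $\lambda=\kappa_\ell$ and $y=v^J_{\ell+1}$, where $v^J_\ell$ denotes the mean report of $\mu^J_\ell$. Then
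$$G(\mu_\ell^J)+\kappa_\ell\langle v^J_{\ell+1}-v^J_\ell,\,v_\mu-v^J_\ell\rangle\le G(\mu)\qquad\text{for every mixture }\mu.\tag{6}$$
Taking $\mu=\mu^J_{\ell+1}$ gives
$$\kappa_\ell\|v^J_{\ell+1}-v^J_\ell\|^2\le G(\mu^J_{\ell+1})-G(\mu^J_\ell).$$
Hence $G(\mu_\ell^J)\le G(q)$ for every $\ell\le J$. Summing over $\ell$,
$$\sum_{\ell<J}\kappa_\ell\|v^J_{\ell+1}-v^J_\ell\|^2\le G(q).$$
So (b) holds for the finite sequence. By the triangle and Cauchy–Schwarz inequalities,
$$\|v_0^J-v_q\|^2\le\Big(\sum_{\ell<J}\frac1{\kappa_\ell}\Big)\Big(\sum_{\ell<J}\kappa_\ell\|v^J_{\ell+1}-v^J_\ell\|^2\Big)\le\frac{G(q)}\kappa.$$
So (c) holds for it as well.

By a diagonal argument, there is a sequence $J\to\infty$ along which $\mu_\ell^J$ converges to some $\mu_\ell$ for every $\ell$. Norms and inner products converge, and $G(\mu_\ell)\le\liminf G(\mu_\ell^J)$. Therefore (b), (c) and, for each fixed $\mu$, inequality (6) pass to the limit. The limit of (6) is (a), which now holds at every level. ∎

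## Appendix D: Proof of Lemma 5

Let $u_j=v_j-v_q$ and $z=y-v_q$, and define the averages $\bar u$ and $\bar u_{-j}$ accordingly. Since $G\ge0$, averaging the hypothesis over $j$ gives
$$\frac1m\sum_j\langle\bar u_{-j},u_j\rangle\le\langle z,\bar u\rangle+\frac{G(q)}\kappa.$$
We have $\bar u_{-j}=\bar u-(u_j-\bar u)/(m-1)$. So the left side equals
$$\|\bar u\|^2-\frac1{m(m-1)}\sum_j\|v_j-\bar v\|^2.$$
This is at least $\|\bar u\|^2-1/(m-1)$, because numbers in $[-1,1]$ have variance at most one. The claim now follows from $\langle z,\bar u\rangle\le\frac12\|z\|^2+\frac12\|\bar u\|^2$. ∎

## Appendix E: Proof of Lemma 6

Define
$$\psi(u)=\begin{cases}\|u\|^2&\text{if }\|u\|\le\eta,\\ 2\eta\|u\|-\eta^2&\text{otherwise.}\end{cases}$$
This function is convex, differentiable and $2\eta$-Lipschitz. Its gradient is $2\min\{1,\eta/\|u\|\}\,u$.

*Construction.* Start with the constant randomizer $\sigma_1\equiv1$. Let $\lambda_1=0$, and let $a_1$ be the point mass at $1$. For $t=1$, property (a) follows from $G(\sigma_1)=0$ and $\|v_\sigma\|\le1$, and (b) is trivial.

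Given $\sigma_1,\dots,\sigma_{t-1}$, define
$$\Phi(v)=\min_a\big\{\kappa\psi(v-v_a)+G(a)\big\},\qquad H(\sigma)=\Phi(v_\sigma)+\frac c2\|v_\sigma\|^2-G(\sigma).$$
Here $a$ ranges over distributions on $\{1,\dots,t-1\}$, and $G(a)=\sum_{t'}a(t')G(\sigma_{t'})$. The function $\Phi$ is convex, as a partial minimum of a jointly convex function, and it is Lipschitz. So $H$ is upper semicontinuous and attains its maximum on $\mathcal Q$.

If this maximum is at most $c$, stop. Otherwise, let $\sigma_t$ be a maximizer, and let $a_t$ attain the minimum in $\Phi(v_t)$. Set
$$\lambda_t=2\kappa\min\{1,\eta/\|v_t-v_{a_t}\|\}.$$
Then (b) holds.

*Property (a).* The differentiable function $v\mapsto\kappa\psi(v-v_{a_t})+G(a_t)$ lies above the convex function $\Phi$ and equals it at $v_t$. Its gradient there, $\lambda_t(v_t-v_{a_t})$, is therefore a subgradient of $\Phi$. Expanding the quadratic term, we get
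$$H(\sigma)\ge\Phi(v_t)+\frac c2\|v_t\|^2+\langle r_t,v_\sigma-v_t\rangle+\frac c2\|v_\sigma-v_t\|^2-G(\sigma).$$
Together with $H(\sigma_t)\ge H(\sigma)$, this gives (a).

*Termination.* For $t'<t$, use the point mass at $t'$ in the definition of $\Phi$. The inequality $H(\sigma_t)>c$ then implies
$$2\kappa\eta\|v_t-v_{t'}\|+G(\sigma_{t'})-G(\sigma_t)>c/2.\tag{7}$$
Taking $t'=1$ shows that $G(\sigma_t)\le4\kappa\eta$. So the pairs $(\sigma_t,G(\sigma_t))$ lie in a compact set. An infinite list would have a convergent subsequence, which contradicts (7).

*Property (c).* When the construction stops, $H(q)\le c$. Hence $\Phi(v_q)\le G(q)+c=\kappa\eta^2$. Let $a_0$ attain the minimum in $\Phi(v_q)$. Then $\psi(v_q-v_{a_0})\le\eta^2$, so $\|v_q-v_{a_0}\|\le\eta$. ∎

## Appendix F: Proof of Lemma 7

Consider a step of $\Pi$ with randomizer $Q$. Let $M(x)=\max_sQ(x\mid s)$ and $Z=\sum_xM(x)$. Since $Q$ is $\epsilon$-private, $Z\le e^\epsilon$.

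In one *attempt*, the collector draws $x$ with probability $M(x)/Z$. It asks a fresh individual to answer $+1$ with probability
$$p(s)=\frac{Q(x\mid s)}{2M(x)}\in\Big[\frac{e^{-\epsilon}}2,\frac12\Big].$$
The likelihood ratios of the two answers are at most $e^\epsilon$ and $2-e^{-\epsilon}\le e^\epsilon$, so this question is $\epsilon$-private. Its noise is $e^{-\epsilon}$, since $4p(1-p)\ge2p\ge e^{-\epsilon}$.

Given $W=w$ and the past, the probability of drawing $x$ and receiving $+1$ is $\sum_sP_w(s)Q(x\mid s)/(2Z)$. An attempt thus succeeds with probability $1/(2Z)\ge e^{-\epsilon}/2$. Given success, $x$ has exactly the law of an obedient report. Repeating attempts until success at each step therefore reproduces $\Pi$ exactly.

Now stop after $n'=\lceil4e^\epsilon(n+4\ln(1/\tau))\rceil$ attempts, filling any unused steps with the question $q\equiv0$. The probability of not finishing is at most the probability that a binomial variable with mean
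$$n'e^{-\epsilon}/2\ge2n+8\ln(1/\tau)$$
is less than $n$. By the Chernoff bound, this is at most $\tau$.

To preserve the rounds, instead make $\lceil2e^\epsilon\ln(n/\tau)\rceil$ attempts in parallel for each step, and keep the first success. Each step then fails with probability at most $\tau/n$. ∎
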